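\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm C}
\newcommand{\V}{\mathrm V}
\newcommand{\Spl}{\mathrm S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fpr}{\mathrm{fpr}}

\begin{document}

\title[Automorphisms fixing many vertices]{Automorphisms fixing more than a third of the vertices: an elementary proof of the Poto\v{c}nik--Spiga theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poto\v{c}nik and Spiga determined the finite connected $4$-valent vertex- and edge-transitive graphs, and the finite connected $3$-valent vertex-transitive graphs, in which some non-identity automorphism fixes more than $1/3$ of the vertices. Their proof uses the classification of finite simple groups, several censuses of graphs and further machine computation. We give a short proof of both results that uses none of these.
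\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the number of vertices that a non-identity automorphism of a vertex-transitive graph can fix. For primitive permutation groups the corresponding question has been studied since Jordan. For graphs of valency $3$ and $4$, Poto\v{c}nik and Spiga~\cite{PS} proved the two theorems below. Related results have since been obtained for fixed edges~\cite{BGS} and, in asymptotic form, for $2$-arc-transitive graphs of any given valency~\cite{LPS}. The graphs in the statements are defined in Sections~\ref{sub:sporadic} and~\ref{sub:PX}.

\begin{theorem}\label{thm:4}
Suppose that some non-identity automorphism of a finite connected $4$-valent vertex- and edge-transitive graph $\Gamma$ fixes more than $|\V\Gamma|/3$ vertices. Then $\Gamma$ is isomorphic to
\begin{description}
\item[(i)] one of $\Psi_1,\ldots,\Psi_6$, which have at most $70$ vertices, or
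\item[(ii)] a Praeger--Xu graph $\C(r,s)$, where $r\ge3$ and $1\le s<2r/3$.
\end{description}
In particular, $\Gamma$ is arc-transitive.
\end{theorem}

\begin{theorem}\label{thm:3}
Suppose that some non-identity automorphism of a finite connected $3$-valent vertex-transitive graph $\Gamma$ fixes more than $|\V\Gamma|/3$ vertices. Then $\Gamma$ is isomorphic to
\begin{description}
\item[(i)] one of $\Lambda_1,\ldots,\Lambda_6$, which have at most $20$ vertices, or
\item[(ii)] a split Praeger--Xu graph $\Spl(\C(r,s))$, where $r\ge3$ and $1\le s<2r/3$.
\end{description}
\end{theorem}

The proof in~\cite{PS}, the only one we know of, is an induction over normal quotients. When the vertex-stabiliser is a $2$-group, it starts from the main theorem of~\cite{PSO2}, which was proved with the classification of finite simple groups. In the $2$-arc-transitive case it calls on the classification again, and on the lists of possible vertex-stabilisers. Both cases rely on censuses of graphs and on computer calculations.

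We replace this by two direct arguments. Let $g$ be an automorphism of prime order fixing more than $1/3$ of the vertices.

If the vertex-stabiliser is a $2$-group, we use the fact that three conjugates of $g$ cannot have pairwise disjoint sets of fixed points. Applied once, this shows that the normal closure of $g$ is a $2$-group, which already gives the main theorem of~\cite{PSO2}. Applied again, it shows that the normal closure is abelian, and its characters are then coordinates for a Praeger--Xu graph.

In the other case, we count the vertices within distance $2$ of the fixed points of $g$ and find that the girth is at most $6$. Girth $3$ and $4$ are easily handled. In girth $5$ and $6$, either the graph comes from a projective plane, or the reflections of a hexagon lead to the Coxeter presentation of $\Sym(5)$ or $\Sym(7)$, which identifies the graph.

Besides elementary group theory, the Coxeter presentation of the symmetric groups and the uniqueness of the projective planes of orders $2$ and $3$, the proof of Theorem~\ref{thm:4} uses only the following textbook result. A short proof of it is in~\cite{AL}.

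\begin{theorem}[Baer--Suzuki]\label{thm:baer}
Let $p$ be a prime and let $D$ be a conjugacy class of a finite group. If any two elements of $D$ generate a $p$-group, then $\langle D\rangle$ is a $p$-group.
\end{theorem}

For Theorem~\ref{thm:3} we also use Tutte's theorem~\cite{Tutte} that no finite $3$-valent graph is $6$-arc-transitive. Several of our auxiliary lemmas are known. We attribute them where they occur and include their proofs.

\subsection{Terminology and notation}\label{sub:notation}

Graphs are finite and simple. We write $\V\Gamma$ for the vertex-set of $\Gamma$, $\Gamma(v)$ for the neighbourhood of $v$, and $\Gamma[F]$ for the subgraph induced on $F$. Distinct vertices with the same neighbourhood are \emph{twins}. An \emph{$s$-arc} is a walk $(v_0,\ldots,v_s)$ with $v_{i-1}\ne v_{i+1}$ for $0<i<s$, and a \emph{hexagon} is a cycle of length $6$. An automorphism \emph{reflects} a hexagon $H$ \emph{at} a vertex $u$ of $H$ if it preserves $H$, fixes $u$ and swaps the two neighbours of $u$ on $H$.

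The proportion of points fixed by a permutation $g$ is denoted by $\fpr(g)$. A permutation group is \emph{semiregular} if all its point-stabilisers are trivial. The largest normal $p$-subgroup of a group $X$ is ${\bf O}_p(X)$.

Let $\Gamma$ be connected and let $G\le\Aut(\Gamma)$ be vertex-transitive. A non-identity element of the stabiliser $G_v$ moves a neighbour of one of its fixed vertices. Hence every prime dividing $|G_v|$ divides the order of the group induced by $G_v$ on $\Gamma(v)$. We use this without further comment. Since a power of $g$ fixes every point that $g$ fixes, we may assume that the automorphism in Theorems~\ref{thm:4} and~\ref{thm:3} has prime order.

\subsection{The sporadic graphs}\label{sub:sporadic}

The \emph{odd graph} $O_k$ has as vertices the $(k-1)$-subsets of $\{1,\ldots,2k-1\}$, with disjoint sets adjacent. Its bipartite double $2O_k$ can be described as the graph on the $(k-1)$-subsets and the $k$-subsets, with adjacency given by inclusion. The twelve sporadic graphs, all arc-transitive, are the following.
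\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\Psi_1$ & $K_5$ & $\Lambda_1$ & $K_4$\\
$\Psi_2$ & $K_{5,5}$ minus a perfect matching & $\Lambda_2$ & $K_{3,3}$\\
$\Psi_3$ & the non-incidence graph of $\mathrm{PG}(2,2)$ & $\Lambda_3$ & the cube\\
$\Psi_4$ & the incidence graph of $\mathrm{PG}(2,3)$ & $\Lambda_4$ & $O_3$, the Petersen graph\\
$\Psi_5$ & $O_4$ & $\Lambda_5$ & the incidence graph of $\mathrm{PG}(2,2)$\\
$\Psi_6$ & $2O_4$ & $\Lambda_6$ & $2O_3$
\end{tabular}
\end{center}

\subsection{Praeger--Xu graphs and their splits}\label{sub:PX}

Let $r\ge3$ and $1\le s\le r-1$. On the set $\ZZ_r\times\ZZ_2^s$ draw the arrows
\[
(i;a_1,\ldots,a_s)\to(i+1;a_2,\ldots,a_s,b)\qquad(b\in\ZZ_2).
\]
The underlying graph is the arc-transitive $4$-valent graph $\C(r,s)$ of Praeger and Xu~\cite{PX}. We call the sets $\{i\}\times\ZZ_2^s$ its \emph{layers}. The split graph $\Spl(\C(r,s))$ has two adjacent vertices $v_-,v_+$ for each vertex $v$ of $\C(r,s)$, and an edge $\{v_+,w_-\}$ for each arrow $v\to w$.

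\subsection{Normal quotients}

For $N\le\Aut(\Gamma)$, the quotient $\Gamma/N$ is the graph on the $N$-orbits in which two distinct orbits are adjacent if some edge of $\Gamma$ joins them.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a connected graph, let $G\le\Aut(\Gamma)$ be vertex-transitive, let $N$ be a normal subgroup of $G$ that is not semiregular, and let $v\in\V\Gamma$.
\begin{enumerate}
\item[(a)] $N_v$ moves some neighbour of $v$. If $G$ is edge-transitive, then $N_v$ moves every neighbour of $v$.
\item[(b)] Suppose that $N_v$ has at most two orbits on $\Gamma(v)$. Then $\Gamma/N$ is $K_1$, $K_2$ or a cycle, and an element of $G_v$ that preserves each $N_v$-orbit on $\Gamma(v)$ preserves each $N$-orbit on $\V\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex-stabilisers in $N$ have equal orders, so $N_u$ fixes $w$ if and only if $N_u=N_w$. The edges $\{u,w\}$ with $N_u=N_w$ form a $G$-invariant set. It does not contain every edge, because $\Gamma$ is connected and $N_v\neq1$. This gives~(a).

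The graph $\Gamma/N$ is connected and vertex-transitive, and each neighbour of $v^N$ has the form $w^N$ with $w\in\Gamma(v)$. So in~(b) its valency is at most $2$, and an automorphism of $\Gamma/N$ fixing $v^N$ and its neighbours is trivial.
\end{proof}

The next lemma is a form of the characterisation of $\C(r,s)$ in~\cite{Praeger,PX}.

\begin{lemma}\label{lem:PX}
Let $\Gamma$ be a connected $4$-valent graph and let $G\le\Aut(\Gamma)$ be vertex- and edge-transitive. Let $E\ne1$ be an elementary abelian normal $2$-subgroup of $G$ that is generated by its vertex-stabilisers and has $r\ge3$ orbits. Then, for some $1\le s\le r-1$, there is an isomorphism $\Gamma\to\C(r,s)$ taking the $E$-orbits to the layers, and $\fpr(x)\le1-s/r$ for all $x\in E\setminus\{1\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, the $E$-orbits form a cycle $(\Delta_i)_{i\in\ZZ_r}$, each $v\in\Delta_i$ has two neighbours in $\Delta_{i-1}$ and two in $\Delta_{i+1}$, and these pairs are $E_v$-orbits. Thus $E$ is transitive on the edges between $\Delta_i$ and $\Delta_{i+1}$. As $E$ is abelian, the vertices of $\Delta_i$ have a common stabiliser $E_i$, and $|E_{i+1}:E_i\cap E_{i+1}|=2$. A vertex- and edge-transitive group of automorphisms of a cycle contains every rotation, so there is $\rho\in G$ with $E_i^\rho=E_{i+1}$ for all $i$.

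Write $|E:E_0|=2^s$ and $P_j=E_0E_1\cdots E_j$. Then $|P_{j+1}:P_j|\le2$. If $P_{j+1}=P_j$, then $P_j$ is $\rho$-invariant, so it contains every $E_i$ and equals $E$. Therefore $|E:P_j|=2^{s-j}$ for $0\le j\le s$. Since $P_0\neq E=P_{r-1}$, we have $1\le s\le r-1$. Conjugating $P_{s-1}$ and $P_s$ by powers of $\rho$, we see that for each $j\in\ZZ_r$ there is a homomorphism $\lambda_j\colon E\to\ZZ_2$ with kernel $E_{j-s+1}\cdots E_j$, and that $\lambda_j$ does not vanish on $E_{j+1}$. The maps $\lambda_i,\ldots,\lambda_{i+s-1}$ all vanish on $E_i$. They are linearly independent, because those following $\lambda_j$ in this list vanish on $E_{j+1}$. So together they induce an isomorphism $E/E_i\to\ZZ_2^s$.

For each $j$, choose a path $(u_{j-s+1},\ldots,u_j)$ with $u_i\in\Delta_i$, and define
\[
c_j\colon\Delta_{j-s+1}\cup\cdots\cup\Delta_j\to\ZZ_2,\qquad c_j(u_i^x)=\lambda_j(x)\quad(x\in E).
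\]
This is well defined. Every edge within the domain of $c_j$ is an image under $E$ of an edge of the path, so $c_j$ takes the same value at both its ends. Hence the map sending $u\in\Delta_i$ to $(i;c_i(u),\ldots,c_{i+s-1}(u))$ is a bijection onto $\V\C(r,s)$ that takes edges to edges. Both graphs are $4$-valent, so it is an isomorphism.

Finally, an element $x\neq1$ of $E$ lies outside some $E_i$, so $\lambda_j(x)\ne0$ for some $j$. Then $x$ fixes no vertex in the $s$ orbits $\Delta_{j-s+1},\ldots,\Delta_j$.
\end{proof}

\subsection{Common neighbours}

The following facts are contained in the work of Poto\v{c}nik and Wilson~\cite{PW}.

\begin{lemma}\label{lem:common}
Let $\Gamma$ be a connected $4$-valent vertex-transitive graph.
\begin{enumerate}
\item[(a)] If $\Gamma$ has twins, then $\Gamma\cong\C(r,1)$ for some $r\ge3$.
\item[(b)] If $\Gamma$ is arc-transitive and has no twins, and two distinct vertices have three common neighbours, then $\Gamma$ is isomorphic to $\Psi_1$ or $\Psi_2$.
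\end{enumerate}
\end{lemma}

\begin{proof}
(a) The classes of vertices with equal neighbourhoods have a common size $m\ge2$, and every neighbourhood is a union of classes. If $m=4$, then $\Gamma\cong K_{4,4}\cong\C(4,1)$. Otherwise $m=2$, the classes form a cycle, and $\Gamma\cong\C(r,1)$.

(b) Let $\Gamma(v)=\{w_1,\ldots,w_4\}$. The stabiliser of $v$ is transitive on the $3$-subsets of $\Gamma(v)$. So for each $i$ some vertex $v_i\ne v$ is adjacent to all $w_j$ with $j\neq i$. As there are no twins, $v_i$ is not adjacent to $w_i$, and the $v_i$ are distinct. If some $v_i$ lies in $\Gamma(v)$, then the regular graph induced on $\Gamma(v)$ is complete and $\Gamma\cong K_5$.

Suppose not, and let $x_i\notin\Gamma(v)$ be the fourth neighbour of $v_i$. For each $j$, the vertices $v_i$ with $i\neq j$ form a $3$-subset of $\Gamma(w_j)$, so they have a common neighbour other than $w_j$. It must equal $x_i$ for each $i\ne j$. Hence $x_1=\cdots=x_4$, and $\Gamma\cong\Psi_2$ with parts $\{v,v_1,\ldots,v_4\}$ and $\{x_1,w_1,\ldots,w_4\}$.
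\end{proof}

\section{Proof of Theorem~\ref{thm:4} when $\Gamma$ is not $2$-arc-transitive}\label{sec:not2AT}

This section and the next rest on one lemma about permutation groups.

\begin{lemma}\label{lem:key}
Let $G$ be a finite transitive permutation group whose point-stabilisers are $2$-groups, let $g\in G$ be an involution with $\fpr(g)>1/3$, and let $E$ be the normal closure of $g$ in $G$.
\begin{enumerate}
\item[(a)] $E$ is a $2$-group.
\item[(b)] If $g$ preserves each orbit of every non-semiregular normal subgroup of $G$, then $E$ is elementary abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the conjugacy class of $g$. Since $\fpr(g)>1/3$,
\begin{equation}\label{eq:three}
\text{among any three elements of $D$, some two have a common fixed point.}
\end{equation}

(a) Suppose that $a,b\in D$ generate a dihedral group that is not a $2$-group. Then $a$ inverts an element $x\ne1$ of odd order. The pairwise products of $a$, $a^x=ax^2$ and $a^{x^2}=ax^4$ are $x^2$, $x^4$ and $x^2$. These are non-identity elements of odd order, so they fix no point, contrary to~\eqref{eq:three}. Now apply Theorem~\ref{thm:baer}.

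(b) Let $N$ be the Frattini subgroup of $E$. It is normal in $G$ and, by~(a), contains $[E,E]$. Suppose that $N$ is not semiregular. Then $g$ preserves each $N$-orbit, and hence so does $E$. For every point $\omega$ this gives $E=NE_\omega$, and so $E=E_\omega$ because $N$ consists of non-generators. This is absurd, and thus $N$ is semiregular.

If $a,b\in D$ do not commute, it follows that $[a,b]=aa^b$ fixes no point. But this element lies in the group generated by any two of $a$, $a^b$ and $b$, again contrary to~\eqref{eq:three}. So $E$ is generated by commuting involutions.
\end{proof}

Part~(a) contains the main theorem of~\cite{PSO2}: if $G$ is transitive, its point-stabilisers are $2$-groups and ${\bf O}_2(G)=1$, then $\fpr(g)\le1/3$ for all $g\neq1$. A Frattini subgroup is also used in~\cite[Section~2]{PS}, in the analysis of covers of Praeger--Xu graphs.

\begin{proof}[Proof of Theorem~\ref{thm:4} when $\Gamma$ is not $2$-arc-transitive]
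Let $G=\Aut(\Gamma)$, let $g\in G$ have prime order and $\fpr(g)>1/3$, and let $F$ be its set of fixed vertices. By Lemma~\ref{lem:common}(a), we may assume that $\Gamma$ has no twins. The group induced by $G_v$ on $\Gamma(v)$ has no fixed point, by Lemma~\ref{lem:normal}(a), so it would be $2$-transitive if it contained a $3$-cycle. Hence $G_v$ is a $2$-group and $g$ is an involution.

We verify the hypothesis of Lemma~\ref{lem:key}(b). Let $N$ be a non-semiregular normal subgroup of $G$. By Lemma~\ref{lem:normal}(a), $N_v$ is transitive on $\Gamma(v)$ or has two orbits of length $2$. By Lemma~\ref{lem:normal}(b), it suffices to find $v\in F$ such that $g$ preserves each of these orbits.

If $G$ is not arc-transitive, they are the orbits of $G_v$, and any $v\in F$ will do. Suppose that $G$ is arc-transitive. As in~\cite[Section~4]{PS}, we show that $F$ contains an edge. The neighbours in $F$ of a vertex $y\notin F$ are common neighbours of $y$ and $y^g$. Since $\Psi_1$ and $\Psi_2$ are $2$-arc-transitive, Lemma~\ref{lem:common}(b) shows that there are at most two of them. If $F$ contained no edge, we would get $4|F|\le2(|\V\Gamma|-|F|)$, that is, $\fpr(g)\le1/3$. So $g$ fixes adjacent vertices $v$ and $w$. It preserves the $N_v$-orbit of $w$, and hence also the other $N_v$-orbit on $\Gamma(v)$, if there is one.

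By Lemma~\ref{lem:key}, the normal closure $E$ of $g$ is an elementary abelian $2$-group, and it is generated by elements with fixed vertices. Vertices in the same $E$-orbit have the same stabiliser in $E$, so they are not adjacent, by Lemma~\ref{lem:normal}(a). If $E$ had only two orbits, an element $x\in E_v$ moving a neighbour $w$ of $v$ would fix $\Gamma(w)\subseteq v^E$ pointwise, making $w$ and $w^x$ twins. So $E$ has $r\ge3$ orbits. Lemma~\ref{lem:PX} gives $\Gamma\cong\C(r,s)$ and $1/3<1-s/r$, that is, $s<2r/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:3} when $\Gamma$ is not arc-transitive}\label{sec:notAT}

Let $G=\Aut(\Gamma)$ and let $g\in G$ have prime order and $\fpr(g)>1/3$. The action of $G_v$ on $\Gamma(v)$ is intransitive, and it is non-trivial by Lemma~\ref{lem:normal}(a). So $G_v$ is a $2$-group and fixes exactly one neighbour $v'$ of $v$. We have $G_v=G_{v'}$, and the edges $\{v,v'\}$ form a $G$-invariant perfect matching. The group $G$ is transitive on the remaining edges.

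If $N$ is a non-semiregular normal subgroup of $G$, then $N_v$ has the same two orbits on $\Gamma(v)$ as $G_v$, by Lemma~\ref{lem:normal}(a). So $g$ preserves each $N$-orbit, by Lemma~\ref{lem:normal}(b). By Lemma~\ref{lem:key}, the normal closure $E$ of $g$ is an elementary abelian $2$-group.

Let $w\in\Gamma(v)\setminus\{v'\}$. Since $E_w\neq E_v=E_{v'}$, the orbit $w^E$ contains neither $v$ nor $v'$. By Lemma~\ref{lem:normal}(b), either $v'\in v^E$ and $\Gamma/E\cong K_2$, or $\Gamma/E$ is a cycle whose edges come alternately from the matching and from its complement. Let $2r$ be the number of $E$-orbits. If $r\le2$, then every orbit contains one of $v,v',w,w'$. Thus $E=E_vE_w$, and the orbits have length $|E_w:E_v\cap E_w|=2$. For $r=1$ this gives $K_4$. For $r=2$ the matching joins corresponding vertices of two $4$-cycles, which gives the cube. Both graphs are arc-transitive, so $r\ge3$.

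Following~\cite{PSV,PS}, contract the edges of the matching. Since $r\ge3$, the result is a simple connected $4$-valent graph $\tilde\Gamma$, on which $G$ acts vertex- and edge-transitively and $E$ has $r$ orbits. No element of $E$ swaps the ends of an edge of the matching, so $E$ acts faithfully on $\tilde\Gamma$, with unchanged values of $\fpr$. By Lemma~\ref{lem:PX}, we may identify $\tilde\Gamma$ with $\C(r,s)$, where $1\le s<2r/3$, so that the $E$-orbits are the layers. Undoing the contraction replaces each vertex by two adjacent vertices, one keeping the edges to the previous layer and the other those to the next. Hence $\Gamma\cong\Spl(\C(r,s))$.\qed

\section{Graph-theoretical lemmas}\label{sec:graphs}

We begin with the count that produces short cycles. The other three lemmas of this section identify the graphs that arise.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a $k$-valent graph of girth at least $5$, let $g\in\Aut(\Gamma)$ satisfy $\fpr(g)>1/3$, and let $F$ be its set of fixed vertices. For $u\in F$ put $m(u)=|\Gamma(u)\setminus F|$. Then
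\begin{equation}\label{eq:first}
\sum_{u\in F}(m(u)-2)<0.
\end{equation}
If $g$ is an involution and $M$ is the set of vertices at which $g$ reflects some hexagon, then
\begin{equation}\label{eq:second}
\sum_{u\in F}(m(u)-2)+\frac{k-1}{k}\sum_{u\in F\setminus M}m(u)<0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the set of vertices outside $F$ with a neighbour in $F$, and let $Z=\V\Gamma\setminus(F\cup Y)$. By assumption, $|Y|+|Z|<2|F|$. A vertex $y\in Y$ has only one neighbour in $F$, since $y$ and $y^g$ have at most one common neighbour. So $|Y|=\sum_{u\in F}m(u)$, which proves~\eqref{eq:first}.

Let $g$ be an involution. If $y,y'\in Y$ are adjacent and $u,u'$ are their neighbours in $F$, then the closed walk $(u,y,y',u',y'^g,y^g,u)$ does not backtrack at any of its vertices. As there are no triangles, it is a hexagon, and $g$ reflects it at $u$. Consequently, a vertex of $Y$ adjacent to a vertex of $F\setminus M$ has $k-1$ neighbours in $Z$. Thus $k|Z|\ge(k-1)\sum_{u\in F\setminus M}m(u)$, which proves~\eqref{eq:second}.
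\end{proof}

The next two lemmas are well known; compare~\cite{PW} and~\cite[Lemma~3.9]{LV}.

\begin{lemma}\label{lem:girth4}
Let $\Gamma$ be a connected $k$-valent graph of girth at most $4$. If $k=3$ and $\Gamma$ is arc-transitive, then $\Gamma$ is isomorphic to $\Lambda_1$, $\Lambda_2$ or $\Lambda_3$. If $k=4$ and $\Gamma$ is $2$-arc-transitive, then $\Gamma$ is isomorphic to $\Psi_1$, $\Psi_2$, $\Psi_3$, $\C(4,2)$ or some $\C(r,1)$.
\end{lemma}

\begin{proof}
In both cases $\Aut(\Gamma)$ is transitive on the undirected paths of length $2$. So $\Gamma$ is complete if it has a triangle. Otherwise, any two vertices at distance $2$ have the same number $\mu\ge2$ of common neighbours. If $\mu\ge3$, then either $k=3$ and $\Gamma\cong K_{3,3}$, or $k=4$ and Lemma~\ref{lem:common} applies.

Let $\mu=2$, fix a vertex $v$, and call its neighbours $1,\ldots,k$. The vertices at distance $2$ from $v$ correspond to the edges $ij$ of the complete graph $K_k$ on $\Gamma(v)$. No two of them are adjacent in $\Gamma$. Indeed, adjacent ones must be disjoint edges, as $\Gamma$ has no triangles. So if $ij$ were adjacent to $ab$, the second common neighbour of $i$ and $ab$ would be some $il$ with $i,j,a,b,l$ all distinct.

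For $z$ at distance $3$ from $v$, let $C_z$ be the subgraph of $K_k$ formed by the edges adjacent to $z$ in $\Gamma$. Each $i$ has $0$ or $2$ common neighbours with $z$, so $C_z$ is a cycle. Two edges $ij$ and $il$ have exactly one common neighbour besides $i$, so they lie together in $C_z$ for exactly one $z$. If $k=3$, there is thus a single $z$, and $\Gamma$ is the cube.

Let $k=4$. A triangle and a $4$-cycle of $K_4$ always share two adjacent edges. So the $C_z$ are either the three $4$-cycles or the four triangles. In the first case we have found all of $\Gamma$, with $14$ vertices. In the second, each $z$ has one further neighbour. Two triangles share just one edge and $\mu=2$, so this neighbour is the same for all four $z$. Again $\Gamma$ is determined, now with $16$ vertices. The graphs $\Psi_3$ and $\C(4,2)$ have no triangles, have $\mu=2$, and have $14$ and $16$ vertices, so they are these two graphs.
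\end{proof}

\begin{lemma}\label{lem:plane}
Let $\Gamma$ be a connected graph of valency $k\in\{3,4\}$ and girth at least $5$ in which every $4$-arc lies on a hexagon. Then $\Gamma$ is isomorphic to $\Lambda_5$ or $\Psi_4$.
\end{lemma}

\begin{proof}
The ends of every $4$-arc are at distance $2$. So there are no $5$-cycles, and if $z$ is at distance $3$ from $v$, then all neighbours of $z$ are at distance $2$ from $v$. Hence $\Gamma$ is bipartite with diameter $3$ and girth $6$. In other words, it is the incidence graph of a projective plane of order $k-1$, and this plane is unique.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\{v,w\}$ be an edge of a connected graph $\Gamma$ of valency $k\ge3$. For $u\in\{v,w\}$, let $L_u\le\Aut(\Gamma)_u$ act faithfully on $\Gamma(u)$ as the full symmetric group. Suppose that
\begin{enumerate}
\item[(a)] $(L_v)_w$ centralises $L_w$ and $(L_w)_v$ centralises $L_v$, and
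\item[(b)] $(tt')^3=1$ for some transposition $t\in L_v$ moving $w$ and some transposition $t'\in L_w$ moving $v$.
\end{enumerate}
Then $\Gamma$ is isomorphic to $O_k$ or $2O_k$.
\end{lemma}

\begin{proof}
Choose transpositions $\sigma_1,\ldots,\sigma_{k-1}$ forming Coxeter generators of $L_w$, such that $\sigma_{k-1}=t'$ and the others fix $v$. Choose $\sigma_k,\ldots,\sigma_{2k-2}$ likewise in $L_v$, such that $\sigma_k=t$ and the others fix $w$. By~(a) and~(b), the elements $\sigma_1,\ldots,\sigma_{2k-2}$ satisfy the Coxeter relations of $S=\Sym(2k-1)$. So $S$ acts on $\Gamma$, with $(i\ i{+}1)$ acting as $\sigma_i$.

Let $A=\{1,\ldots,k-1\}$ and $B=\{1,\ldots,k\}$. The setwise stabiliser $S_A$ is generated by the $(i\ i{+}1)$ with $i\ne k-1$, so it fixes $v$ and is transitive on $\Gamma(v)$. Similarly, $S_B$ fixes $w$ and is transitive on $\Gamma(w)$. Hence $A^x\mapsto v^x$, $B^x\mapsto w^x$ defines an $S$-equivariant graph homomorphism $\pi\colon2O_k\to\Gamma$ that maps neighbourhoods onto neighbourhoods. As $\Gamma$ is connected, $\pi$ is surjective on vertices and on edges.

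The group $S$ is primitive on each part of $2O_k$, and $\pi$ is constant on neither, so $\pi$ is injective on each part. The images of the two parts are $S$-orbits. If they are disjoint, then $\pi$ is an isomorphism. If they coincide, then $A$ has the same image as some $k$-set preserved by $S_A$, which must be the complement of $A$. In that case $\pi$ identifies each set with its complement, and $\Gamma\cong O_k$.
\end{proof}

\section{The remaining arc-transitive cases}\label{sec:2AT}

Throughout this section $\Gamma$ is connected, $G=\Aut(\Gamma)$, and $K_v$ is the kernel of the action of $G_v$ on $\Gamma(v)$. We need two classical facts. The first goes back to Tutte~\cite{Tutte}. The second is a case of the Thompson--Wielandt theorem; see Gardiner~\cite{Gardiner}.

\begin{lemma}\label{lem:tutte}
Let $\Gamma$ be arc-transitive of valency $p+1$, with $p$ prime, and let $s$ be the largest integer such that $\Gamma$ is $s$-arc-transitive. Then no automorphism of order $p$ fixes an $s$-arc. In particular, the fixed vertices of such an automorphism induce a forest whose components have diameter less than $s$.
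\end{lemma}

\begin{proof}
Suppose that $x$ has order $p$ and fixes an $s$-arc $(v_0,\ldots,v_s)$. By the choice of $s$, it is not transitive on the $p$ extensions of this $s$-arc at either end, so it fixes them all. Thus it fixes every $s$-arc of the form $(v_1,\ldots,v_s,y)$ or $(y,v_0,\ldots,v_{s-1})$. The set of last vertices of the $s$-arcs fixed by $x$ is therefore closed under adjacency. Hence $x=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:TW}
If $\Gamma$ is $4$-valent and $2$-arc-transitive, then $K_v\cap K_w$ is a $3$-group for every edge $\{v,w\}$.
\end{lemma}

\begin{proof}
Let $h\in G$ swap $v$ and $w$. By connectivity $G=\langle G_v,h\rangle$, so a subgroup of $G_{vw}$ normalised by $G_v$ and $h$ is trivial. The group $G_v$ is soluble, because the pointwise stabilisers of the balls around $v$ form a normal series whose factors embed in direct powers of $\Sym(4)$. As $G_{vw}\neq1$, we have ${\bf O}_p(G_{vw})\neq1$ for some prime $p$. This group does not lie in $K_v$, for otherwise it would equal ${\bf O}_p(K_v)$ and be normalised by $G_v$ and $h$. Being normal in $G_{vw}$, it is therefore transitive on the three vertices of $\Gamma(v)\setminus\{w\}$, and $p=3$.

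Now take $u\in\Gamma(v)\setminus\{w\}$ and put $R={\bf O}_3(G_{vu})$. By the above, applied to the edge $\{v,u\}$, the group $R$ moves $w$. Since $G_{vw}$ is maximal in $G_v$, we get $G_v=\langle G_{vw},R\rangle$. Let $Q=K_v\cap K_w$, and let $X$ be generated by the elements of $Q$ of order prime to $3$. Clearly $G_{vw}$ and $h$ normalise $X$.

Put $Q_1=Q(R\cap K_v)$. Both $R$ and $K_v$ are normal in $G_{vu}$, so $[Q,R]\le R\cap K_v$ and $R$ normalises $Q_1$. Also $Q$ is normal in $Q_1$, with index a power of $3$. So $X$ is generated by the elements of $Q_1$ of order prime to $3$, and $R$ normalises $X$. Thus $G_v$ and $h$ normalise $X$, and $X=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4} when $\Gamma$ is $2$-arc-transitive]
By Lemma~\ref{lem:girth4}, we may assume that the girth is at least $5$. Let $g\in G$ have prime order and $\fpr(g)>1/3$, and let $F$ be its set of fixed vertices. The order of $g$ is $2$ or $3$.

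\smallskip\noindent\textbf{Step 1: $\Gamma$ contains a hexagon.}
By~\eqref{eq:first}, the average valency of $\Gamma[F]$ exceeds $2$. So $\Gamma[F]$ is not a forest, and $g$ is an involution by Lemma~\ref{lem:tutte}. The valencies in $\Gamma[F]$ therefore lie in $\{0,2,4\}$. Let $f_i$ be the number of vertices of valency $i$ in $\Gamma[F]$. Then~\eqref{eq:first} says that
\begin{equation}\label{eq:f}
f_0<f_4.
\end{equation}
By Lemma~\ref{lem:TW}, no two vertices of valency $4$ in $\Gamma[F]$ are adjacent, so $4f_4\le2f_2$. If $\Gamma$ had no hexagon, the left side of~\eqref{eq:second} would be $5f_0+\frac32f_2-2f_4\ge0$, a contradiction.

\smallskip\noindent\textbf{Step 2: the vertex-stabilisers.}
Let $\{v,w\}$ be any edge. Since $f_4>0$, the group $K_v$ contains a conjugate of $g$. By Lemma~\ref{lem:TW}, this involution induces a transposition on $\Gamma(w)\setminus\{v\}$. As $K_v$ is normal in $G_{vw}$, which is transitive on this set, $K_v$ induces $\Sym(3)$ on it. Thus $\Gamma$ is $3$-arc-transitive. If it is $4$-arc-transitive, then $\Gamma\cong\Psi_4$ by Step~1 and Lemma~\ref{lem:plane}. Assume that it is not. Since $K_v\cap K_w$ fixes a $3$-arc, Lemmas~\ref{lem:tutte} and~\ref{lem:TW} give
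\begin{equation}\label{eq:trivial}
K_v\cap K_w=1.
\end{equation}
Hence $K_v\cong\Sym(3)$, and the normal subgroups $K_v$ and $K_w$ of $G_{vw}$ commute. So $L_v=\langle K_u: u\in\Gamma(v)\rangle$ centralises $K_v$. As $K_v$ has trivial centre, $L_v\cap K_v=1$. Therefore $L_v$ acts faithfully on $\Gamma(v)$ as $\Sym(4)$, and $(L_v)_w=K_w$. This gives condition~(a) of Lemma~\ref{lem:odd}, and it shows that
\begin{equation}\label{eq:pass}
\text{for every $2$-arc $(u,v,w)$, an element of $K_u$ that fixes $w$ lies in $K_w$.}
\end{equation}

The conjugacy class $D$ of $g$ contains all three involutions of $K_v$. Let $d_i$ be the number of elements of $D$ that fix $v$ and exactly $i$ of its neighbours. Double counting gives $|\V\Gamma|\,d_i=|D|f_i$, so $d_0<d_4=3$ by~\eqref{eq:f}. But $3$ divides $d_0$, since the three double transpositions of $\Gamma(v)$ are conjugate under $L_v$. Hence $d_0=0$.

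\smallskip\noindent\textbf{Step 3: the reflections of a hexagon.}
Let $H=(v_i)_{i\in\ZZ_6}$ be a hexagon, and let $a$ be the involution in $K_{v_1}$ that fixes $v_3$. By~\eqref{eq:pass}, $a\in K_{v_3}$. So $a$ fixes $v_0$ and $v_4$, and hence their unique common neighbour $v_5$. By~\eqref{eq:pass} again, $a\in K_{v_i}$ for every odd $i$. For even $i$, by~\eqref{eq:trivial}, $a$ swaps the two neighbours of $v_i$ outside $H$. Exchanging the roles of odd and even gives a second involution $b$. Then $H$ is a connected component of the subgraph induced on the common fixed vertices of $a$ and $b$.

Let $t_i\in L_{v_i}$ be the transposition that swaps $v_{i-1}$ and $v_{i+1}$. One of $a,b$ lies in $K_{v_i}$, and the other is the transposition in $L_{v_i}$ disjoint from $t_i$. So $t_i$ commutes with both, and therefore reflects $H$ at $v_i$. It follows that
\[
t_1t_2t_1=t_0\qquad\text{and}\qquad t_2t_1t_2=t_3.
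\]
Moreover $t_i\in D$, since $t_i\in(L_{v_i})_x=K_x$ for a neighbour $x$ of $v_i$ outside $H$.

Now $t_0$ fixes $v_3$ and swaps $v_2$ with $v_4$. Since $d_0=0$, it fixes the other two neighbours of $v_3$. So $t_0t_3\in K_{v_3}$, and by symmetry $t_0t_3\in K_{v_0}$. As $t_0t_3$ fixes $v_2$, it also lies in $K_{v_2}$, by~\eqref{eq:pass}. Hence $t_0=t_3$ by~\eqref{eq:trivial}, that is, $(t_1t_2)^3=1$. By Lemma~\ref{lem:odd}, applied to the edge $\{v_1,v_2\}$, the graph $\Gamma$ is isomorphic to $\Psi_5$ or $\Psi_6$. Together with Section~\ref{sec:not2AT}, this proves Theorem~\ref{thm:4}.
\end{proof}

The $3$-valent case follows the same pattern.

\begin{proof}[Proof of Theorem~\ref{thm:3} when $\Gamma$ is arc-transitive]
By Lemma~\ref{lem:girth4}, we may assume that the girth is at least $5$. Let $g\in G$ have prime order and $\fpr(g)>1/3$, and use the notation of Lemma~\ref{lem:count}. By~\eqref{eq:first}, $g$ fixes an arc. By connectivity, an automorphism of odd order that fixes an arc is trivial. So arc-stabilisers are $2$-groups and $g$ is an involution.

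Let $s$ be as in Lemma~\ref{lem:tutte}; by Tutte's theorem, $s\le5$. Each component of $\Gamma[F]$ is a tree of diameter at most $s-1\le4$ with all valencies in $\{1,3\}$. It thus has $j\le4$ vertices of valency $3$ and $j+2$ leaves. Its contribution to the left side of~\eqref{eq:second} is $-2j$, plus $4/3$ for each leaf outside $M$. Some component $T$ has a negative contribution. Since $-2j+\frac43(j+2)\ge0$ for $j\le4$, this component has a vertex of valency $3$ and a leaf $v\in M$. In particular $s\ge3$, and $g$ reflects a hexagon $H$ at $v$.

By Lemma~\ref{lem:plane}, we may assume that some $4$-arc lies on no hexagon. Then $s=3$. Moreover, each $3$-arc lies on exactly one hexagon. Indeed, two hexagons through a $3$-arc would continue it in the two possible ways, as there are no $4$-cycles, and then every $4$-arc would lie on a hexagon by $3$-arc-transitivity.

By Lemma~\ref{lem:tutte}, $G$ is regular on $3$-arcs. So, for each vertex $u$, we have $|G_u|=12$, and $K_u=\langle a_u\rangle$ has order $2$ and is central in $G_u$. Let $\Gamma(u)=\{x,y,z\}$. Since $a_x$ fixes no $3$-arc, it swaps $y$ and $z$, and similarly for $a_y$ and $a_z$. Thus $a_xa_ya_x=a_z=a_ya_xa_y$. So $L_u=\langle a_x,a_y,a_z\rangle$ acts faithfully on $\Gamma(u)$ as $\Sym(3)$, and $(L_u)_x=K_x$. This gives condition~(a) of Lemma~\ref{lem:odd}.

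As $s=3$, the tree $T$ is a star. If $x$ is its centre, then $g=a_x$, which is a transposition in $L_v$. An automorphism that moves a $3$-arc of $H$ one step along $H$ must preserve $H$, and so takes $v$ to a neighbour $w$ on $H$. It conjugates $g$ to a transposition $t'\in L_w$ that reflects $H$ at $w$. Then $(gt')^3$ fixes $H$ pointwise, so it is trivial. By Lemma~\ref{lem:odd}, $\Gamma$ is isomorphic to $\Lambda_4$ or $\Lambda_6$. Together with Section~\ref{sec:notAT}, this proves Theorem~\ref{thm:3}.
\end{proof}

A reduction to small girth also appears in recent work of Barbieri, Sabatini and Spiga on base sizes of $3$-valent graphs~\cite[Section~3]{BSS}. There the girth is bounded by $10$, by a different argument, and the resulting graphs are checked by computer.

\end{document}
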